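\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\Ko}{\mathcal{K}_o^n}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[The Gaussian Minkowski problem]
{A short variational solution of the non-symmetric Gaussian Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Liu and Xu used regularity theory and topological degree to solve the
Gaussian Minkowski problem for measures of mass less than $1/\sqrt{2\pi}$,
with no symmetry assumption. We give a short, self-contained proof by
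maximizing a single functional. It also covers the mass $1/\sqrt{2\pi}$,
beyond which the statement is false.
\end{abstract}

\maketitle

\section{\bf Introduction}

We work in $\R^n$, $n\geq 2$, with origin $o$, closed unit ball $B$ and unit
sphere $\Sn$. Convex bodies are compact convex sets with interior points, and
$\Ko$ consists of those for which $o$ is an interior point. The standard
Gaussian measure $\gamma_n$ has density
\[
\varphi(y)=(2\pi)^{-n/2}e^{-|y|^2/2}.
\]
For $K\in\Ko$, let $\nu_K$ be the outer unit normal, defined $\Hn$-almost
everywhere on $\partial K$. The Gaussian surface area measure
$S_{\gamma_n,K}$ is the Borel measure on $\Sn$ determined by
\begin{equation}\label{def}
\int_{\Sn}f\,dS_{\gamma_n,K}
=\int_{\partial K}f(\nu_K(y))\,\varphi(y)\,d\Hn(y),
\qquad f\in C(\Sn).
\end{equation}
Huang, Xi and Zhao \cite{HXZ} raised the following question.

\medskip
\noindent{\bf The Gaussian Minkowski problem.}
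Which finite Borel measures $\mu$ on $\Sn$ are equal to $S_{\gamma_n,K}$ for
some $K\in\Ko$?
\medskip

For smooth data this is a Monge--Amp\`ere type equation for the support
function of $K$. Variational arguments have produced \emph{normalized}
solutions, that is, solutions of $S_{\gamma_n,K}=\tau\mu$ for some $\tau>0$;
see \cite{HXZ} for even measures and Liu \cite{Liu} for general ones. As
$\gamma_n$ is not homogeneous, a dilation does not remove $\tau$. The first
result with $\tau=1$ concerned even measures. We write $|\mu|=\mu(\Sn)$.

\begin{theoremA}[Huang, Xi and Zhao \cite{HXZ}]
An even Borel measure on $\Sn$ that is not concentrated on a great subsphere
and has mass less than $1/\sqrt{2\pi}$ is the Gaussian surface area measure of
exactly one origin-symmetric convex body of Gaussian measure greater than
$1/2$.
\end{theoremA}

The existence statement was then freed from symmetry.

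\begin{theoremB}[Feng, Liu and Xu {\cite[Theorem 1.2]{FLX}}]
A Borel measure on $\Sn$ that is not concentrated on a closed hemisphere and
has mass less than $1/\sqrt{2\pi}$ is the Gaussian surface area measure of some
$K\in\Ko$ with $\gamma_n(K)>1/2$.
\end{theoremB}

The proof in \cite{FLX} first treats smooth data. It uses Caffarelli's
regularity theory, degree theory for fully nonlinear elliptic operators, the
Gaussian isoperimetric inequality, and a uniqueness theorem resting on
Ehrhard's inequality. General measures are then reached by approximation. The
later extensions to the $L_p$ problem \cite{FHX} and to other weights
\cite{LLT} also go through degree theory.

The purpose of this paper is to prove Theorem B with none of these tools, and
in the following slightly stronger form.

\begin{theorem}\label{main}
Let $\mu$ be a Borel measure on $\Sn$ that is not concentrated on any closed
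hemisphere. If $|\mu|\leq 1/\sqrt{2\pi}$, then there is $K\in\Ko$ such that
\[
\gamma_n(K)>\tfrac12\qquad\text{and}\qquad S_{\gamma_n,K}=\mu .
\]
\end{theorem}

The normalized result, which \cite[Theorem 1.1]{FLX} obtains from a curvature
flow, is an immediate consequence.

\begin{theorem}\label{normalized}
Let $\mu$ be a finite Borel measure on $\Sn$ that is not concentrated on any
closed hemisphere. For every $0<\tau\leq 1/(\sqrt{2\pi}\,|\mu|)$ there is
$K\in\Ko$ with $S_{\gamma_n,K}=\tau\mu$.
\end{theorem}

To prove Theorem \ref{main} we maximize
\[
\gamma_n(K)-\int_{\Sn}h_K\,d\mu
\qquad\text{subject to}\qquad \gamma_n(K)\geq\tfrac12 ,
\]
where $h_K$ is the support function. The constraint keeps $o$ inside $K$, and
a maximizer exists by compactness. The main observation is that the constraint
is \emph{not active} at a maximizer. Indeed, passing from $K$ to $K+tB$ raises
the integral by $t|\mu|$, while a body of Gaussian measure $1/2$ gains measure
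at a rate greater than $1/\sqrt{2\pi}$. No Lagrange multiplier therefore
appears, and the Euler--Lagrange equation is $S_{\gamma_n,K}=\mu$.

The closest earlier arguments are the two variational ones mentioned above. In
\cite{HXZ}, the functional $\alpha^{-1}\gamma_n(K)^\alpha-\int h_K\,d\mu$ with
$0<\alpha<1/n$ is maximized over symmetric bodies. In \cite{Liu},
$\int h_K\,d\mu$ is minimized subject to $\gamma_n(K)=1/2$, and our compactness
step is essentially the one given there. Both follow Aleksandrov's method of
perturbing Wulff shapes, as we do, and both leave a factor in the equation. The
idea of excluding the level $\gamma_n=1/2$ by isoperimetry comes from the
degree argument of \cite{HXZ}. The two auxiliary facts that we need, a
variational formula and an isoperimetric estimate, are known in substance. We
give short proofs of both, so that only textbook results are quoted.

Section 2 fixes notation and proves the variational formula. Section 3 contains
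the proof of Theorem \ref{main}. In Section 4 we deduce Theorem
\ref{normalized} and check that the constant $1/\sqrt{2\pi}$ is optimal.

\section{\bf Preliminaries}

\subsection{\bf Convex bodies}
The facts on convex sets recalled here can be found in \cite{Sch}. The support
function of a non-empty compact convex set $K$ is
$h_K(v)=\max_{y\in K}\langle y,v\rangle$, $v\in\Sn$, and $h_{K+tB}=h_K+t$ for
$t\geq0$. By Blaschke's selection theorem, a uniformly bounded sequence of such
sets has a subsequence converging to such a set in the Hausdorff metric. This
means that the support functions converge uniformly.

The Wulff shape of a positive function $h\in C(\Sn)$ is
\[
[h]=\{y\in\R^n:\langle y,v\rangle\leq h(v)\text{ for all }v\in\Sn\}\in\Ko .
\]
It satisfies $h_{[h]}\leq h$, and $[h_K]=K$ for $K\in\Ko$.

Let $K\in\Ko$. A point $y\in\partial K$ is \emph{regular} if there is only one
$v\in\Sn$ with $\langle y,v\rangle=h_K(v)$, and this $v$ is $\nu_K(y)$. The
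boundary has finite $\Hn$-measure, and almost all of its points are regular.
The map $(r,y)\mapsto ry$ is a locally Lipschitz bijection from
$(0,\infty)\times\partial K$ onto $\R^n\setminus\{o\}$, with Jacobian
$r^{n-1}\langle y,\nu_K(y)\rangle$. So the area formula \cite{EG} gives polar
coordinates based on $\partial K$: for every Borel function $F\geq0$,
\begin{equation}\label{polar}
\int_{\R^n}F(z)\,dz
=\int_{\partial K}h_K(\nu_K(y))\int_0^\infty F(ry)\,r^{n-1}\,dr\,d\Hn(y).
\end{equation}

\subsection{\bf Variational formula}
The next lemma is \cite[Theorem 3.3]{HXZ}, where it is derived from results of
Huang, Lutwak, Yang and Zhang \cite{HLYZ}. As in those papers we differentiate
the radial function, here by the usual envelope argument.

\begin{lemma}\label{variation}
If $K\in\Ko$ and $f\in C(\Sn)$, then
\[
\frac{d}{dt}\Big|_{t=0}\gamma_n([h_K+tf])=\int_{\Sn}f\,dS_{\gamma_n,K}.
\]
\end{lemma}

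\begin{proof}
Put $h=h_K$ and $g=f/h$. For $|t|\max|g|<1$, let $K_t=[(1+tg)h]$. Fix a regular
point $y\in\partial K$ with normal $\nu=\nu_K(y)$, and let
$r_t=r_t(y)=\max\{r>0:ry\in K_t\}$. The point $r_ty$ satisfies all the
inequalities defining $K_t$. Being a boundary point, it satisfies one of them
with equality, so for some $v_t\in\Sn$,
\begin{equation}\label{touch}
r_t\langle y,\nu\rangle\leq(1+tg(\nu))h(\nu),\qquad
r_t\langle y,v_t\rangle=(1+tg(v_t))h(v_t).
\end{equation}
Since $\langle y,\nu\rangle=h(\nu)$ and $\langle y,v_t\rangle\leq h(v_t)$, we get
\[
t\,g(v_t)\leq r_t-1\leq t\,g(\nu).
\]
In particular $|r_t-1|\leq|t|\max|g|$. By the equality in \eqref{touch}, every
limit point $v$ of $v_t$ as $t\to0$ has $\langle y,v\rangle=h(v)$, and hence is
$\nu$. Thus $v_t\to\nu$ and $(r_t-1)/t\to g(\nu)$. Now \eqref{polar} and
bounded convergence give
\begin{align*}
\frac{\gamma_n(K_t)-\gamma_n(K)}{t}
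&=\int_{\partial K}h(\nu_K(y))\,\frac1t\int_1^{r_t(y)}
   \varphi(ry)\,r^{n-1}\,dr\,d\Hn(y)\\
&\longrightarrow\int_{\partial K}f(\nu_K(y))\,\varphi(y)\,d\Hn(y).
\end{align*}
By \eqref{def}, this is the assertion.
\end{proof}

\section{\bf Non-normalized solution}

\subsection{\bf Isoperimetric estimate}
We need Gaussian isoperimetry only for sets of measure $1/2$. At that level the
sharp constant is given by the rotation argument of Maurey and Pisier
\cite{Pis}, as is well known; see also \cite{Led,KKO}. We reproduce the
argument, stopping at the midpoint of the rotation to make the inequality
strict. Strictness is needed only when $|\mu|=1/\sqrt{2\pi}$.

\begin{lemma}\label{isoperimetry}
Let $K$ be a convex body, and suppose that $\gamma_n(K+tB)-\gamma_n(K)\leq mt$
for all $t>0$. Then
\[
4\gamma_n(K)\bigl(1-\gamma_n(K)\bigr)<\sqrt{2\pi}\,m .
\]
\end{lemma}

\begin{proof}
Let $X,Y$ be independent random vectors with law $\gamma_n$, and put
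\[
X_\theta=X\cos\theta+Y\sin\theta,\qquad X_\theta'=-X\sin\theta+Y\cos\theta .
\]
For each $\theta$, the vectors $X_\theta$ and $X_\theta'$ are again independent
with law $\gamma_n$.

For $t>0$, let $w(y)=\max\{0,1-\operatorname{dist}(y,K)/t\}$. This function is
$(1/t)$-Lipschitz, hence differentiable almost everywhere. Its gradient
vanishes on $K$ and outside $K+tB$, where $w$ is maximal or minimal. So
$\E|\nabla w(X)|\leq m$. Since $\E|\langle a,Y\rangle|=\sqrt{2/\pi}\,|a|$ for
$a\in\R^n$, it follows that
\[
\E|\langle\nabla w(X_\theta),X_\theta'\rangle|\leq\sqrt{2/\pi}\;m
\qquad\text{for every }\theta .
\]
By Fubini's theorem, almost surely the Lipschitz function
$\theta\mapsto w(X_\theta)$ has derivative
$\langle\nabla w(X_\theta),X_\theta'\rangle$ for almost all $\theta$.
Integrating over $[0,\pi/2]$ and writing $Z=X_{\pi/4}$, we obtain
\[
\E\bigl(|w(X)-w(Z)|+|w(Z)-w(Y)|\bigr)\leq\sqrt{\pi/2}\;m .
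\]
Letting $t\to0$, we may replace $w$ here by the indicator function $\chi$ of $K$.

The sum inside the expectation is then at least $|\chi(X)-\chi(Y)|$, and it is
strictly larger when $Z\in K$ and $X,Y\notin K$. This event has positive
probability. Indeed, $X$ and $Y$ are the points $(Z\mp X'_{\pi/4})/\sqrt2$, so
if $K\subset RB$ it contains the event $\{Z\in K,\ |X'_{\pi/4}|>3R\}$.
Therefore
\[
2\gamma_n(K)\bigl(1-\gamma_n(K)\bigr)=\E|\chi(X)-\chi(Y)|<\sqrt{\pi/2}\;m .
\qedhere
\]
\end{proof}

\subsection{\bf Existence of a maximizer}
Let $\mathcal A$ be the family of compact convex sets $K\subset\R^n$ with
$\gamma_n(K)\geq1/2$. It contains all large balls centered at $o$. Moreover,
$\mathcal A\subset\Ko$: a compact convex set that does not have $o$ in its
interior is a bounded subset of a half-space with $o$ on its boundary, so its
Gaussian measure is less than $1/2$. For $K\in\mathcal A$, set
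\[
J(K)=\gamma_n(K)-\int_{\Sn}h_K\,d\mu .
\]

\begin{lemma}\label{maximizer}
If the finite measure $\mu$ is not concentrated on any closed hemisphere, then
$J$ attains its maximum on $\mathcal A$.
\end{lemma}

\begin{proof}
The function $u\mapsto\int_{\Sn}\max\{\langle u,v\rangle,0\}\,d\mu(v)$ is
continuous and positive on $\Sn$, so it has a minimum $c>0$. If
$y\in K\in\mathcal A$, then $h_K(v)\geq\max\{\langle y,v\rangle,0\}$, and hence
\[
J(K)\leq1-c\max_{y\in K}|y| .
\]
A maximizing sequence $K_j$ is therefore uniformly bounded, and we may assume
that it converges to a compact convex set $K$. Then
$\int h_{K_j}\,d\mu\to\int h_K\,d\mu$. For each $\varepsilon>0$ we have
$K_j\subset K+\varepsilon B$ for large $j$, so letting $\varepsilon\to0$ gives
$\gamma_n(K)\geq\limsup_j\gamma_n(K_j)$. Thus $K\in\mathcal A$ and
$J(K)\geq\sup_{\mathcal A}J$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{main}}
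Let $K\in\mathcal A\subset\Ko$ be a maximizer of $J$. For every $t>0$ the body
$K+tB$ belongs to $\mathcal A$, and the inequality $J(K+tB)\leq J(K)$ reads
\[
\gamma_n(K+tB)-\gamma_n(K)\leq t|\mu| .
\]
By Lemma \ref{isoperimetry},
$4\gamma_n(K)(1-\gamma_n(K))<\sqrt{2\pi}\,|\mu|\leq1$. This rules out
$\gamma_n(K)=1/2$, so $\gamma_n(K)>1/2$.

Now let $f\in C(\Sn)$ and $K_t=[h_K+tf]$. By Lemma \ref{variation},
$\gamma_n(K_t)$ is continuous at $t=0$, so $K_t\in\mathcal A$ for all small $t$
of either sign. Since $h_{K_t}\leq h_K+tf$, we have
\[
\gamma_n(K_t)-\int_{\Sn}(h_K+tf)\,d\mu\leq J(K_t)\leq J(K),
\]
with equality at $t=0$. The derivative of the left-hand side at $t=0$ must
vanish, which by Lemma \ref{variation} means that
\[
\int_{\Sn}f\,dS_{\gamma_n,K}=\int_{\Sn}f\,d\mu .
\]
As $f$ was arbitrary, $S_{\gamma_n,K}=\mu$. \qed

\section{\bf Normalized solution}

\begin{proof}[Proof of Theorem \ref{normalized}]
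The measure $\tau\mu$ satisfies the hypotheses of Theorem \ref{main}.
\end{proof}

\begin{remark}
The constant $1/\sqrt{2\pi}$ cannot be increased in either theorem. For
$K\in\Ko$ and $u\in\Sn$, the points of $\partial K$ with normal $u$ lie in the
hyperplane $\{y:\langle y,u\rangle=h_K(u)\}$. Integrating $\varphi$ over this
hyperplane gives
\[
S_{\gamma_n,K}(\{u\})\leq\frac{e^{-h_K(u)^2/2}}{\sqrt{2\pi}}<\frac1{\sqrt{2\pi}} .
\]
Let $\sigma$ be the uniform probability measure on $\Sn$ and let
$\varepsilon>0$. The measure $(2\pi)^{-1/2}\delta_u+\varepsilon\sigma$ has full
support and mass $1/\sqrt{2\pi}+\varepsilon$, and it is not equal to
$S_{\gamma_n,K}$ for any $K\in\Ko$.
\end{remark}

\end{document}
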